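\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CCZ}{\mathrm{CCZ}}

\begin{document}

\title{Exact Non-Clifford Gates from Uncalibrated Pulses in a Hybrid
Topological Qubit and Superconducting Flux Qubit System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Majorana-based topological qubits coupled to a two-level flux qubit
by a pulse that is repeatable but otherwise unknown. The pulse may be strongly
non-adiabatic, and the flux qubit is neither initialized nor measured. We show
that three pulses, combined with topologically protected operations, herald an
exactly pure state that does not depend on the state of the flux qubit. For
almost every pulse this leads to a controlled-controlled-$Z$ (CCZ) gate with
zero error at finite mean cost. Any number $M$ of $\pi/8$ phase gates can then
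be applied with total error $\delta$ using $O(M+\log(1/\delta))$ pulses, and we
prove that this scaling is optimal. We also treat the remaining pulses:
whenever a pulse can create any non-stabilizer state from an unpolarized flux
qubit, it can create an exact CCZ state.
\end{abstract}

\maketitle

\section{introduction}

A topological quantum computer stores information in non-Abelian anyons, so
that its gates do not depend on the details of the control signals
\cite{Kitaev03}. Majorana fermions (MF) in nanowire networks are a leading
candidate \cite{Alicea11}. Four MF of fixed total parity encode one qubit, with
Pauli operators
\begin{equation}
Z=i\gamma_1\gamma_2,\qquad X=i\gamma_2\gamma_3 .
\end{equation}
Braiding and joint parity measurements give the \emph{stabilizer operations}:
preparation of $\ket0$, Clifford gates, Pauli measurements and classical
feedforward \cite{Bravyi06}. A universal computer needs one more gate, such as
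the $\pi/8$ phase gate or the CCZ gate,
\begin{equation}
T\ket a=e^{i\pi a/4}\ket a,\qquad \CCZ\ket{abc}=(-1)^{abc}\ket{abc}.
\end{equation}

A flux qubit can supply this gate, because the Aharonov-Casher effect makes its
tunnel splitting depend on the parity of two MF \cite{Hassler10}. Zhang and Yu
proposed to switch this coupling with a gate voltage and to obtain $T$ by
timing it \cite{Zhang12}. Such a gate has three kinds of error even without
decoherence. The phase depends on the calibration, the switching can excite the
flux qubit, and the flux qubit may not start in its ground state.

Later work has reduced the first kind. The geometric schemes of Karzig
\emph{et al.} make smooth control errors exponentially small in the number of
steps \cite{Karzig16,Karzig19}. Recently Rizzo and Leone showed that six copies
of an unknown \emph{pure} non-stabilizer state can be converted into the exact
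state $\ket{\CCZ}=\CCZ\ket{+}^{\otimes3}$ \cite{Rizzo26}. This would remove the
calibration error of a perfectly adiabatic gate. A general pulse, however,
entangles the topological qubit with the flux qubit. Successive outputs are
then mixed, correlated and not permutation symmetric, and their theorem does
not apply.

In this paper we remove all three kinds of error from the CCZ gate exactly.
First, we give a three-pulse echo that disentangles the two qubits for every
pulse and every initial state, and we use it to build CCZ and $\pi/8$ gates.
Second, we prove that the length of the echo and the scaling of the cost of the
$\pi/8$ gates are optimal. Third, we find a necessary and sufficient condition
for a pulse to give an exact CCZ gate. Pulses that violate it give no
non-stabilizer state at all.

\section{uncalibrated coupling between topological qubit and flux qubit and
its applications}
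\label{sec:main}

\subsection{method}

We use the device of Refs.~\cite{Hassler10,Zhang12}. The pair
$\gamma_1,\gamma_2$ of a topological qubit can be moved onto an island of a
three-junction loop. If the pair has parity $a\in\{0,1\}$, the simplest model
of the flux qubit is ($\hbar=1$)
\begin{equation}
H_a=-\tfrac12(\varepsilon\sigma_z+\Delta_a\sigma_x),
\label{eq:H}
\end{equation}
where $\varepsilon$ is the flux bias,
$\Delta_a=\Delta|\cos[\pi(a+q_{\rm ext}/e)/2]|$, and $q_{\rm ext}$ is the gate
charge.

We call the following sequence a \emph{cycle}: load the pair, apply a fixed
waveform to the bias and the gate, unload the pair, and wait for a fixed time.
The waiting time leaves room for operations on the topological qubits. The
parity is conserved, so a cycle acts as
\begin{equation}
V=\ket0\bra0\otimes U_0+\ket1\bra1\otimes U_1 ,
\label{eq:V}
\end{equation}
where $U_a$ is the evolution of the flux qubit over the whole cycle.

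We make two assumptions.

1. Stabilizer operations on the topological qubits are perfect and do not
disturb this flux qubit. Perfect stabilizer operations are also assumed in
Refs.~\cite{Karzig19,Rizzo26}.

2. Every cycle has the form (\ref{eq:V}) with the same $U_0,U_1\in U(2)$.

The matrices $U_0,U_1$ are arbitrary and unknown. They include offset charge,
junction asymmetry, pulse distortion, the transients of loading and all
Landau-Zener transitions between the two levels. Equation~(\ref{eq:H}) serves
only as an example. The initial state of the flux qubit is also arbitrary.
Violations of assumption 2 are treated in Sec.~\ref{sec:estimate}.

Write $U_a=e^{i\varphi_a}(\cos\theta_a+i\sin\theta_a\,\bm m_a\cdot\bm\sigma)$
with unit vectors $\bm m_a$, and define
\begin{equation}
t_a=\tr U_a,\qquad C=U_0U_1-U_1U_0 .
\end{equation}
The commutator of the Pauli matrices gives
\begin{equation}
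C^\dagger C=4\kappa\openone,\qquad
\kappa=\sin^2\theta_0\sin^2\theta_1\,|\bm m_0\times\bm m_1|^2 .
\label{eq:kappa}
\end{equation}

Two facts show why the raw outputs cannot simply be treated as noisy copies of
a magic state. Suppose that the flux qubit is maximally mixed and obeys
Eq.~(\ref{eq:H}). One cycle leaves a qubit prepared in $\ket+$ with the
off-diagonal element $\tr(U_1U_0^\dagger)/4$, which is real. That qubit is
merely a mixture of $\ket+$ and $\ket-$. Moreover, two successive outputs have
weight $\kappa/2$ on the singlet, so for $\kappa>0$ they do not lie in the
symmetric subspace.

\subsection{extract a pure state with three cycles}

Prepare two topological qubits, a helper and a target, in $\ket+\ket+$. The
\emph{echo} consists of the following steps.

1. Run a cycle with the helper.

2. Run a cycle with the target.

3. Apply $X$ to the helper and run another cycle with it.

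4. Measure $X$ on the helper, and accept the outcome $-1$.

\medskip
\textbf{Result 1.} \emph{For every $U_0,U_1$ and every state of the flux qubit,
the echo is accepted with probability}
\begin{equation}
p=\tfrac12\kappa\,(|t_0|^2+|t_1|^2).
\label{eq:p}
\end{equation}
\emph{The target is then exactly in the pure state}
\begin{equation}
\ket\psi=\frac{t_0\ket0+t_1\ket1}{\sqrt{|t_0|^2+|t_1|^2}} .
\label{eq:psi}
\end{equation}

To prove this, let the flux qubit start in $\ket\phi$. After step 3 the state
of helper, target and flux qubit is
\begin{equation}
\frac12\sum_{a,b}\ket{b\oplus1}\ket a\otimes U_{b\oplus1}U_aU_b\ket\phi .
\end{equation}
Projecting the helper on $\ket-$ leaves
\begin{equation}
\frac1{2\sqrt2}\sum_a\ket a\otimes(U_0U_aU_1-U_1U_aU_0)\ket\phi .
\label{eq:proj}
\end{equation}
The operator in parentheses is $[U_0^2,U_1]$ for $a=0$ and $[U_0,U_1^2]$ for
$a=1$. By the Cayley-Hamilton theorem $U_a^2=t_aU_a-(\det U_a)\openone$, and
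the last term drops out of a commutator. In both cases, therefore,
\begin{equation}
U_0U_aU_1-U_1U_aU_0=t_a\,C .
\label{eq:key}
\end{equation}
The state (\ref{eq:proj}) is thus the product
\begin{equation}
\frac1{2\sqrt2}\,(t_0\ket0+t_1\ket1)\otimes C\ket\phi .
\end{equation}
Its squared norm is $p$ by Eq.~(\ref{eq:kappa}). By linearity the result also
holds when the flux qubit is mixed or entangled with other systems.

Neither $p$ nor $\ket\psi$ depends on the state of the flux qubit. A rejected
echo can therefore be repeated at once with fresh topological qubits, and every
accepted echo gives the same state. The flux qubit must stay coherent for three
cycles only. Between echoes it may relax or dephase arbitrarily.

Equation~(\ref{eq:key}) holds for all $2\times2$ matrices, so the method
extends to any repeatable two-qubit interaction, whether or not it conserves
$Z$. Write its action as $\ket+\ket\phi\mapsto\sum_a\ket a\otimes A_a\ket\phi$.
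Apply it to three fresh qubits, and make a Bell measurement on the first and
third. The singlet outcome leaves
$\sum_a(\tr A_a)\ket a\otimes[A_0,A_1]\ket\phi/\sqrt2$, which is again a
product.

\subsection{implement exact CCZ gate of topological qubits}
\label{sec:ccz}

The echo supplies identical copies of an unknown pure state
$\ket\psi=\alpha\ket0+\beta\ket1$. We can now use the six-copy concentration of
Rizzo and Leone \cite{Rizzo26}. For completeness we derive it with an explicit
circuit.

Divide six copies into three pairs. On each pair apply a CNOT from the first
qubit to the second, a Hadamard gate on the first, and $X$ on both. The pair
becomes $\sum_{r\in\{0,1\}^2}v_r\ket r$, with
\begin{equation}
\begin{aligned}
v_{00}&=0, & v_{01}&=(\alpha^2-\beta^2)/\sqrt2,\\
v_{10}&=\sqrt2\,\alpha\beta, & v_{11}&=(\alpha^2+\beta^2)/\sqrt2 .
\end{aligned}
\end{equation}
Add the labels $r,s$ of the first two pairs to the third with CNOT gates.
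Measure the third pair and accept $00$. The amplitude of $\ket r\ket s$ is then
$v_rv_sv_{r\oplus s}$. It vanishes unless $r$ and $s$ are nonzero and distinct,
that is, unless $r_1s_2\oplus r_2s_1=1$. All remaining amplitudes equal
$v=v_{01}v_{10}v_{11}$.

Next measure $r_1$ and accept $1$. This leaves
$v\sum_{r_2,s_1}\ket{r_2,s_1,1\oplus r_2s_1}$. Applying $X$ and then a Hadamard
gate to the last qubit gives $2v\ket{\CCZ}$. The accepted branch therefore acts
as
\begin{equation}
\ket\psi^{\otimes6}\mapsto\sqrt2\,\alpha\beta(\alpha^4-\beta^4)\ket{\CCZ}.
\label{eq:conc}
\end{equation}
For the state (\ref{eq:psi}) its probability is
\begin{equation}
P=\frac{2\,|t_0t_1(t_0^4-t_1^4)|^2}{(|t_0|^2+|t_1|^2)^6}.
\label{eq:P}
\end{equation}

An \emph{attempt} consists of repeating the echo until six copies are collected
and then running this circuit. It takes $18/p$ cycles on average. We repeat
attempts until one is accepted. The data qubits take no part in this, so
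failures do not harm them. One state $\ket{\CCZ}$ then implements one CCZ gate
deterministically by stabilizer operations \cite{Shor96}. We have proved the
following.

\medskip
\textbf{Result 2.} \emph{A single protocol, independent of $U_0,U_1$ and of the
state of the flux qubit, implements CCZ with zero error. The mean number of
cycles is}
\begin{equation}
N_0=\frac{18}{pP}.
\label{eq:N0}
\end{equation}
\emph{It is finite if $C\ne0$ and $t_0t_1(t_0^4-t_1^4)\ne0$, which holds
outside a closed set of measure zero. On that set the protocol never accepts.}

\subsection{implement $\pi/8$ phase gate of topological qubit}

We obtain $T$ from CCZ by catalysis \cite{Gidney19,Amy23}, and prepare the
catalyst by phase estimation \cite{Kitaev95}. Let $\omega=e^{i\pi/4}$, $S=T^2$
and $\ket{T_\pm}=(\ket0\pm\omega\ket1)/\sqrt2$. Then
\begin{equation}
SX\ket{T_\pm}=\pm\omega\ket{T_\pm}.
\end{equation}
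Keep one topological qubit as a reference, and apply $SX$ to it controlled by a
data qubit. The data qubit undergoes $T$ if the reference is in $\ket{T_+}$,
and $ZT$ if it is in $\ket{T_-}$. The reference is unchanged.

The controlled $SX$ is a CNOT followed by a controlled $S$, and the latter
costs one CCZ gate \cite{Jones13}. One computes the AND of the two qubits into
an ancilla and applies $S$ to the ancilla. One then measures the ancilla in the
$X$ basis and corrects the outcome $-1$ with a controlled $Z$.

Start the reference in $\ket0=(\ket{T_+}+\ket{T_-})/\sqrt2$. Apply the above
gate to an odd number $L$ of test qubits prepared in $\ket+$, and measure each
in the $X$ basis. If most outcomes are $-1$, apply $Z$ to the reference, which
exchanges $\ket{T_+}$ and $\ket{T_-}$.

All operations on the reference preserve or exchange these two states, and the
reference is discarded at the end of the computation. We may therefore regard
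it as being in one of them from the start. Each test reports the wrong sign
independently with probability $u=\sin^2(\pi/8)$. The majority is wrong with
probability
\begin{equation}
\sum_{k>L/2}\binom Lk u^k(1-u)^{L-k}\le[4u(1-u)]^{L/2}=2^{-L/2}.
\end{equation}
If it is right, every later $T$ gate is exact. We take for $L$ the smallest odd
integer not below $2\log_2(1/\delta)$.

\medskip
\textbf{Result 3.} \emph{For every $M$ and $0<\delta<1$, one can apply $M$
$\pi/8$ phase gates so that all of them are exact with probability at least
$1-\delta$. The number of auxiliary qubits is constant, and the mean number of
cycles is at most}
\begin{equation}
N_0\,[\,M+2\log_2(1/\delta)+2\,].
\label{eq:cost}
\end{equation}

\subsection{estimate the cost and the residual errors}
\label{sec:estimate}

Consider a square pulse of length $\tau$ in Eq.~(\ref{eq:H}) with
$q_{\rm ext}=0$, and neglect the evolution during the rest of the cycle. Then
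$\theta_0=\tau\sqrt{\varepsilon^2+\Delta^2}/2$, $\theta_1=\varepsilon\tau/2$
and $|\bm m_0\times\bm m_1|^2=1-\theta_1^2/\theta_0^2$. Take $\theta_0=7\pi/5$
and $\theta_1=\pi/4$. For $\Delta=2\pi\times1$~GHz this means
$\tau\approx1.4$~ns and $\varepsilon\approx0.18\Delta$.
Equations~(\ref{eq:p}), (\ref{eq:P}) and (\ref{eq:N0}) give $p\approx0.52$,
$P\approx0.124$ and $N_0\approx280$. The eight-copy circuit of
Ref.~\cite{Rizzo26}, which succeeds with probability $2P$, lowers the cost to
about $185$ cycles. A wrong setting of $\tau$, $\varepsilon$ or $q_{\rm ext}$
changes these numbers but not the gate.

Now we relax assumption 2. Suppose that each cycle suffers an arbitrary fault
with probability at most $f$, whatever happened before. An attempt then
contains a fault with probability at most $F=18f/p$. It is accepted without any
fault with probability at least $P-F$, and in that case its output is exact.
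The infidelity of an accepted state is therefore at most
\begin{equation}
F/P=N_0f .
\label{eq:fault}
\end{equation}

Drift and leakage can be bounded in a similar way. Regard each real cycle as a
unitary that also acts on the higher levels and on the environment. Suppose
that on the two-level subspace it is within $\eta$, in operator norm, of $V$
times a unitary on the environment. Keep all measurement records coherently,
and replace the ideal cycles by real ones, starting from the last.

Each replacement changes the final vector by at most $\eta$ times the square
root of the ideal probability that this cycle is run. For each of the six
copies, echo number $k+1$ is run with probability $(1-p)^k$. The total change
is at most
\begin{equation}
18\eta\sum_{k\ge0}(1-p)^{k/2}\le\frac{36\eta}{p}\equiv\xi .
\end{equation}
(One first caps the number of echoes per copy. The bound does not depend on the
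cap.) The ideal vector has no accepted component orthogonal to $\ket{\CCZ}$.
For $\xi<\sqrt P$ the infidelity is therefore at most $\xi^2/(\sqrt P-\xi)^2$.
Here $\eta$ is the distance from the best-fitting repeatable cycle, which need
not be close to the intended one.

\section{minimum number of cycles}
\label{sec:lower}

From here on, a protocol is any adaptive sequence of stabilizer operations and
cycles. We take the flux qubit to be maximally mixed initially, since a
protocol that works for all initial states must work for this one.

We need a normal form. Measure all discarded topological qubits in the $Z$
basis, and fix a complete record of outcomes and random choices. If the record
uses $n$ cycles, it maps the state $\ket\phi$ of the flux qubit to
\begin{equation}
\sum_{w\in\{0,1\}^n}\ket{k_w}\otimes U_w\ket\phi,\qquad
U_w=U_{w_n}\cdots U_{w_1}.
\label{eq:normal}
\end{equation}
The vectors $\ket{k_w}$ of the output qubits do not depend on $U_0,U_1$. If
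each cycle is replaced by a CNOT onto a fresh qubit, the same record produces
$\sum_w\ket{k_w}\ket w$. This vector is therefore proportional to a stabilizer
state, which has three standard consequences.

(a) Its amplitudes lie in $\{0,\pm1,\pm i\}$, up to a common factor
\cite{Dehaene03}.

(b) Every nonzero $\ket{k_w}$ is proportional to a stabilizer state.

(c) The span of the $\ket{k_w}$, which is the support of a reduced state, is a
stabilizer code. It has an orthonormal basis of at most $2^n$ stabilizer
states.

\medskip
\textbf{Result 4.} \emph{For almost all $U_0,U_1$, no protocol with at most two
cycles can herald a pure non-stabilizer state.}

\medskip
The four products $U_aU_b$ are linearly independent for $U_0=\sigma_x$ and
$U_1=\mathrm{diag}(1,i)$. By analyticity they are independent for almost all
pairs, and then so are $U_0$ and $U_1$. The output of a record is proportional
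to $\sum_{w,w'}\tr(U_wU_{w'}^\dagger)\ket{k_w}\bra{k_{w'}}$. For $n\le2$ the
matrix of coefficients is positive definite, so the support contains every
$\ket{k_w}$. By (b), a pure output is a stabilizer state. The echo thus has the
minimum length.

Next we show that the scaling (\ref{eq:cost}) cannot be improved, however small
the uncertainty in the pulse.

\medskip
\textbf{Result 5.} \emph{Let $\mathcal O$ be a nonempty open subset of
$U(2)\times U(2)$ or of $SU(2)\times SU(2)$. Suppose that, for every pair in
$\mathcal O$, one protocol prepares $\ket{T_+}^{\otimes M}$, $M\ge1$, with
infidelity at most $\delta\le1/4$ and with at most $\bar n$ cycles on average.
Then}
\begin{equation}
\bar n\ge\max\left\{\frac{0.228M-1}{2},\;
\frac{\log_2(1/\delta)-4}{4\log_2(2q)}\right\},
\label{eq:lower}
\end{equation}
\emph{where the positive integer $q$ depends only on $\mathcal O$.}

\medskip
For the first bound, recall that the squared overlap of a stabilizer state with
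$\ket{T_+}^{\otimes M}$ is at most $\cos^{2M}(\pi/8)\le2^{-0.228M}$
\cite{Bravyi16}. By (c), a record with $n$ cycles has fidelity at most
$2^{n-0.228M}$. Records with $n\le0.228M-1$ have infidelity at least $1/2$, so
their total probability is at most $2\delta\le1/2$. The bound follows.

The second bound uses an arithmetic argument of the kind in
Ref.~\cite{Beverland20}. Unitaries with entries in $\mathbb Q(i)$ are dense in
$U(2)$ and in $SU(2)$. This follows from the Cayley transform of Hermitian, or
traceless Hermitian, matrices over $\mathbb Q(i)$. Choose a pair in
$\mathcal O$ and an integer $q$ such that $qU_0$ and $qU_1$ have Gaussian
integer entries.

Keep only the first output qubit, whose infidelity is at most $\delta$. Refine
each record by an initial and a final basis state of the flux qubit. By (a),
the output is then proportional to $z_0\ket0+z_1\ket1$, with Gaussian integers
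$|z_j|\le(2q)^n$ that are not both zero. The product of its fidelities with
$\ket{T_+}$ and $\ket{T_-}$ is
\begin{equation}
\frac{|z_0^2+iz_1^2|^2}{4(|z_0|^2+|z_1|^2)^2}\ge\frac{(2q)^{-4n}}{16}.
\label{eq:arith}
\end{equation}
Here $z_0^2+iz_1^2$ is a nonzero Gaussian integer, because
$\omega\notin\mathbb Q(i)$. The infidelity of the record is its fidelity with
$\ket{T_-}$, which is at least this product. Averaging over records and using
convexity gives $\delta\ge(2q)^{-4\bar n}/16$, which proves the second bound.

Since $M$ phase gates can prepare $\ket{T_+}^{\otimes M}$, Results 3 and 5 fix
their optimal cost at $\Theta(M+\log(1/\delta))$ near any pulse with finite
$N_0$. Equation~(\ref{eq:arith}) also shows that no record gives $\ket{T_+}$
exactly throughout $\mathcal O$. This is why our exact gate is CCZ.

\section{characterize the pulses that give an exact gate}
\label{sec:all}

The protocol of Sec.~\ref{sec:main} never accepts on a set of measure zero. We
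now decide which of those pulses are really useless. Define
\begin{equation}
W=U_0^{-1}U_1,\qquad W_k=U_0^{-k}WU_0^k,
\end{equation}
and
\begin{equation}
g_1=W_0,\qquad g_2=W_1W_0,\qquad g_3=W_2W_0 .
\end{equation}

\medskip
\textbf{Result 6.} \emph{Let the flux qubit start maximally mixed. If}
\begin{equation}
g_1^4=g_2^4=g_3^4=\openone ,
\label{eq:free}
\end{equation}
\emph{every protocol outputs a mixture of stabilizer states, even with
postselection. Otherwise an exact CCZ state can be heralded with nonzero
probability. For all such pairs with $C\ne0$ this is done by one fixed protocol
of at most $108$ cycles, which never accepts a wrong state for any pair.}

\subsection{pulses that violate the condition}

We use the rewinding identity of Trillo, Dive and Navascu\'es \cite{Trillo23}.
Both $C$ and $CU_0$ are traceless, so $(CU_0)^2=-\det(CU_0)\openone$. Hence
\begin{equation}
CU_0C=-(\det C)(\det U_0)\,U_0^{-1}.
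\label{eq:rewind}
\end{equation}
The echo without step 2 applies $C/2$ to the flux qubit when it is accepted. A
cycle with a qubit in $\ket0$ applies $U_0$. Since $|\det C|=4\kappa$, five
cycles apply $U_0^{-1}$, up to a phase, with probability $\kappa^2$. The helper
measurements can be postponed to the end of the protocol.

Let a target qubit have the value $a$. Run $j=1$, $2$ or $3$ cycles with the
island parities $(a)$, $(a,a)$ or $(a,0,a)$, respectively. Since $U_a=U_0W^a$,
the flux qubit undergoes $U_0^jg_j^a$. After $j$ successful rewindings we have
applied $g_j$ controlled by the target, using $6j$ cycles.

Choose $j$ uniformly at random, do this for six targets prepared in $\ket+$,
and run the circuit of Sec.~\ref{sec:ccz}. On an eigenvector of $g_j$ with
eigenvalue $\lambda$, every target is in $(\ket0+\lambda\ket1)/\sqrt2$. By
Eq.~(\ref{eq:conc}) and linearity, the accepted branch acts, up to a phase, as
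\begin{equation}
\ket\phi\mapsto\frac{\kappa^{6j}}{4\sqrt2}\,
\ket{\CCZ}\otimes g_j(\openone-g_j^4)\ket\phi .
\label{eq:complete}
\end{equation}
The output is always exact, and the probability is nonzero if $C\ne0$ and
$g_j^4\ne\openone$. The number of cycles is $36j\le108$. This protocol is far
less efficient than the echo and is meant only for the exceptional pulses.

If $C=0$, then $g_2=g_3=W^2$, so Eq.~(\ref{eq:free}) fails exactly when
$W^4\ne\openone$. Run one cycle on each of six targets in $\ket+$. On a common
eigenvector of $U_0$ and $U_1$, they all end in $(\ket0+\lambda\ket1)/\sqrt2$,
where $\lambda$ is an eigenvalue of $W$. Equation~(\ref{eq:conc}) then gives
$\ket{\CCZ}$ with nonzero probability. This commuting case is the one already
covered by Ref.~\cite{Rizzo26}, and it relies on the promise $C=0$.

\subsection{pulses that satisfy the condition}

Assume Eq.~(\ref{eq:free}). The eigenvalues of $W$ are then powers of $i$. If
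$W$ is a multiple of the identity, then $V=S^k\otimes U_0$ for some $k$, and
the claim is clear. Otherwise $W$ has a Bloch axis $\bm n_0$. Let $R$ be the
rotation induced by $U_0^{-1}$, so that $W_k$ has the axis
$\bm n_k=R^k\bm n_0$.

Suppose first that $\bm n_1=\pm\bm n_0$. Then $U_0$ permutes the two
eigenstates of $W$, and the initial state is a mixture of these eigenstates. On
each of them a cycle applies a power of $S$ to the topological qubit, and moves
the flux qubit to an eigenstate that does not depend on $a$. Only stabilizer
mixtures can result.

Now let $|\bm n_0\cdot\bm n_1|<1$. We use the fact that $G\in SU(2)$ satisfies
$G^4=\openone$ only if $\frac12\tr G\in\{0,\pm1\}$. The ratio of the
eigenvalues of $W$ is $\pm i$ or $-1$.

If the ratio is $\pm i$, we can write
$W=\zeta(\openone+i\bm n_0\cdot\bm\sigma)/\sqrt2$, where $\zeta^2=\det W$ is a
power of $i$. Then $G=\zeta^{-2}g_2$ lies in $SU(2)$ and satisfies
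$G^4=\openone$. But $\frac12\tr G=(1-\bm n_0\cdot\bm n_1)/2$ lies strictly
between $0$ and $1$, which is a contradiction.

Hence $W=i^k\bm n_0\cdot\bm\sigma$. Now $g_2$ and $g_3$ lie in $SU(2)$, with
half traces $\pm\bm n_0\cdot\bm n_1$ and $\pm\bm n_0\cdot\bm n_2$. It follows
that
\begin{equation}
\bm n_0\cdot\bm n_1=0,\qquad \bm n_0\cdot\bm n_2\in\{0,\pm1\}.
\end{equation}
Also $\bm n_1\cdot\bm n_2=\bm n_0\cdot\bm n_1=0$, so $\bm n_2$ equals
$\pm\bm n_0$ or $\pm\bm n_0\times\bm n_1$. Thus $R$ permutes the three
orthogonal axes $\bm n_0$, $\bm n_1$ and $\bm n_0\times\bm n_1$, up to signs.

Define the Pauli operators of the flux qubit along these axes, with $\bm n_0$
as the $z$ axis. Then $U_0$ is a Clifford gate up to a phase, and so is
$V=(\openone\otimes U_0)\,\mathrm{CZ}\,(S^k\otimes\openone)$. The whole
protocol is a stabilizer circuit acting on a stabilizer mixture. This completes
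the proof.

\section{discussion}

The gates of Hassler \emph{et al.} \cite{Hassler10} and of Zhang and Yu
\cite{Zhang12} need a calibrated splitting, a calibrated duration and a flux
qubit that stays in its ground state. The gate of Clarke, Sau and Das Sarma
\cite{Clarke16} avoids precise timing, but it is adiabatic and its angle
depends on device parameters. Composite pulses cancel specified errors to a
finite order \cite{Erew25}. Result 2 needs neither calibration nor
adiabaticity, and holds to all orders.

Karzig \emph{et al.} use analog control at Chebyshev points and assume a smooth
error function. They rely on adiabatic motion \cite{Karzig16} or on protected
measurements of the auxiliary system \cite{Karzig19}. Their error decreases
exponentially with the length of each gate, so $M$ gates with total error
$\delta$ take $O(M\log(M/\delta))$ steps. Result 3 replaces this product by the
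optimal sum $M+\log(1/\delta)$ and uses one waveform. In exchange, we need
entangling Clifford gates, and our prefactor is large. Magic state distillation
\cite{Bravyi05} can also reach constant overhead \cite{Wills24}, but it needs
growing codes and inputs within a noise threshold of a known state.

The closest work is that of Rizzo and Leone \cite{Rizzo26}.
Equation~(\ref{eq:conc}), and the idea of following it by catalysis, are theirs.
Their inputs must be identical pure states or, more generally, lie in the
symmetric subspace. One could try to meet this condition by preparing and
measuring the flux qubit, but the errors of these unprotected operations would
enter the output. Results 1 and 2 extend exact concentration to the mixed,
correlated states emitted by an unknown source with one qubit of memory, using
protected operations only. This is consistent with the impossibility of exact
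purification of full-rank states \cite{Fang20}. The joint state of $n$ raw
outputs has rank at most four for every $n$.

The use of singlet probes and matrix identities to act on an uncontrolled
system is due to Navascu\'es \cite{Navascues18}, and Eq.~(\ref{eq:rewind}) is
from Ref.~\cite{Trillo23}. Those protocols return the uncontrolled system to an
earlier state. The echo instead leaves that system in an unknown state and
extracts a reproducible pure state on the probe.

Our exact statements have two limits. First, decoherence within an echo and
drift within an attempt are not removed. Equation~(\ref{eq:fault}) is useful
only when the fault probability per cycle is well below $1/N_0$, and the
remaining error must be distilled as usual.

Second, we use the two-level structure. The proofs extend to a larger system
that splits into invariant blocks of dimension at most two, provided that the
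block is conserved during an attempt. Indeed, the accepted output is the same
state $\ket{\CCZ}$ in every block. This covers quasistatic noise and higher
levels that are followed adiabatically.

No finite protocol can cover all dimensions. Suppose that a nontrivial record
with $n$ cycles outputs only $\ket{\CCZ}$ for all $U_0,U_1\in U(d)$. By (b),
there is a vector $\ket\chi$ orthogonal to $\ket{\CCZ}$ but not to every
$\ket{k_w}$. Equation~(\ref{eq:normal}) gives
$\sum_w\langle\chi|k_w\rangle U_w=0$ for all unitary pairs, and hence for all
pairs of $d\times d$ matrices. A nonzero identity of this kind has degree at
least $2d$ \cite{Amitsur50}, so $n\ge2d$. We do not know whether an exact
protocol exists for any fixed $d\ge3$.

\section{conclusion}

We have shown that a repeatable coupling to a two-level flux qubit is enough
for an exact universal gate set on Majorana qubits. The coupling needs no
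calibration or adiabaticity, and the flux qubit needs no initialization or
readout. An echo of minimum length gives a CCZ gate with zero error for almost
every pulse, and $\pi/8$ phase gates follow with optimal scaling. For an
unpolarized flux qubit, the only pulses that give no exact CCZ gate are those
that give no non-stabilizer state at all.

\end{document}
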